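\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1}\ \ }
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of stability for Burgers--Hilbert]{A short proof of stability and uniqueness for piecewise smooth solutions to Burgers--Hilbert}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Krupa and Vasseur [{\em SIAM J. Math. Anal.}, 52(3):2491--2530, 2020] on $L^2$ stability up to a shift for piecewise smooth solutions to nonlocal scalar balance laws, including the Burgers--Hilbert equation. The entropy dissipated at the shock is the amount by which an integral over an interval falls short of its maximum. Sliding this interval shows, without any case analysis, that the dissipation controls the square of the velocity of the shift. A single Osgood inequality then bounds both the solution and the shift on the whole time interval. We also remove a technical restriction on the entropy and the source term.
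\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the nonlocal scalar balance law
\begin{equation}\label{system}
\begin{cases}
\partial_t u+\partial_x A(u)=G(u(\cdot,t))(x), & x\in\R,\ 0<t<T,\\
u(x,0)=u^0(x).
\end{cases}
\end{equation}
Here $A\in C^3(\R)$ is strictly convex, and $G\colon L^2(\R)\to L^2(\R)$ is a Lipschitz map which commutes with translations. In particular $G(0)$ is a constant in $L^2(\R)$, so $G(0)=0$. We fix one entropy $\eta\in C^3(\R)$ and an entropy flux $q$, with $q'=A'\eta'$. As in \cite{KV}, $\eta$ is strictly convex in the sense that $\eta''>0$.

A \emph{weak solution} is a bounded function which satisfies \eqref{system}, initial data included, against Lipschitz test functions with compact support in $\R\times[0,T)$. We identify it with its representative which is weak* continuous in time. It is \emph{entropic} for $\eta$ if
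\begin{equation}\label{entropy}
\partial_t\eta(u)+\partial_x q(u)\leq\eta'(u)\,G(u(\cdot,t))(x)
\end{equation}
against nonnegative test functions of the same kind, with initial data $\eta(u^0)$. The following regularity condition is due to Leger and Vasseur \cite{LV}.

\begin{definition}\label{traces}
A bounded function $u$ has the \emph{strong trace property} if to each Lipschitz curve $h\colon[0,T)\to\R$ there correspond functions $u_\pm(t)$ such that, for both signs and each $t_0<T$,
\[
\lim_{n\to\infty}\int_0^{t_0}\esssup_{0<y<1/n}|u(h(t)\pm y,t)-u_\pm(t)|\,dt=0.
\]
\end{definition}

A Lipschitz curve $h$ is a \emph{generalized characteristic} of $u$ if it solves $\dot h=A'(u(h,t))$ in the sense of Filippov. This means that for almost every $t$ and all $r>0$,
\begin{equation}\label{characteristic}
\essinf_{|y|<r}A'(u(h(t)+y,t))\leq\dot h(t)\leq\esssup_{|y|<r}A'(u(h(t)+y,t)).
\end{equation}
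When $u$ is bounded, such a curve starts from every point $(x_0,0)$. This fact is classical (see \cite{Filippov} and \cite[Chapter 10]{DafermosBook}), and its proof is recalled in the appendix.

For a $C^1$ function $F$, write
\[
F(a|b)\coloneqq F(a)-F(b)-F'(b)(a-b).
\]
On bounded sets, the \emph{relative entropy} $\eta(a|b)$ is comparable to $|a-b|^2$. Dafermos \cite{Dafermos79} and DiPerna \cite{DiPerna} used it to compare an entropic solution with a Lipschitz one. If the second solution has a shock, the comparison is made up to a time-dependent shift. This approach goes back to Vasseur \cite{Vasseur} and Leger \cite{Leger}; see \cite{LV,SV,Krupa} for systems.

The main example of \eqref{system} is the Burgers--Hilbert equation \cite{BH}, where $A(u)=u^2/2$ and $G$ is the Hilbert transform. Bressan and Nguyen \cite{BN} constructed global entropy solutions, and Ftaka and Nguyen \cite{FN} extended this to other fluxes and kernels. Recently, De Nitti \cite{DeNitti} proved uniqueness of $L^2$-continuous entropy solutions of Burgers--Hilbert. His proof uses a Kato inequality and endpoint estimates for the Hilbert transform, whereas we work with one entropy and a general $G$.

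Bressan and Zhang \cite{BZ} constructed solutions of Burgers--Hilbert with a single shock, of the form
\begin{equation}\label{form}
\bar u(x,t)=\phi(x-s(t))+w(x-s(t),t),\qquad \phi(y)=\frac2\pi|y|\ln|y|\,m(y).
\end{equation}
Here $s$ is Lipschitz, $m$ is a smooth even cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and $w(\cdot,t)$ is bounded in $H^2(\R\setminus\{0\})$ uniformly in $t$. Put $\bar v(y,t)\coloneqq\bar u(y+s(t),t)$ and $\bar u_\pm(t)\coloneqq\bar v(0\pm,t)$. Throughout, $\partial_y\bar v$ is the derivative on $y\neq0$, and $\ln_+\coloneqq\max\{\ln,0\}$. All we need from \eqref{form} is that, for some constant $\Lambda$,
\begin{equation}\label{regularity}
\bar v,\ \partial_y\bar v\in L^\infty(0,T;L^2(\R)),\qquad |\partial_y\bar v(y,t)|\leq\Lambda\Big(1+\ln_+\frac1{|y|}\Big).
\end{equation}

Krupa and Vasseur \cite[Theorem 1.2]{KV} proved that solutions of the form \eqref{form} are stable, under the restriction that
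\begin{equation}\label{restriction}
\text{$\eta$ is a quadratic polynomial, or $G$ is bounded from $L^\infty(\R)$ to $L^\infty(\R)$.}
\end{equation}
We prove their theorem in the following, slightly sharper, form.

\begin{theorem}[Main theorem -- $L^2$ stability up to a shift, with control of the shift]\label{main}
Fix $T,\delta>0$ and assume \eqref{restriction}. Let $u\in L^2(\R\times[0,T))\cap L^\infty(\R\times[0,T))$ be a weak solution to \eqref{system} which is entropic for $\eta$ and has the strong trace property. Let $\bar u$ be a weak solution of the form \eqref{form}, with $\bar u_-(t)-\bar u_+(t)>\delta$ for all $t\in[0,T)$.

Let $h$ be any generalized characteristic of $u$ with $h(0)=s(0)$, and define
\begin{gather*}
X(t)\coloneqq s(t)-h(t),\qquad \mu(t)\coloneqq1+\|\partial_x\bar u(\cdot,t)\|^2_{L^2(\R\setminus\{s(t)\})},\\
E(t)\coloneqq\int_\R\eta\big(u(x,t)\,|\,\bar u(x+X(t),t)\big)\,dx.
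\end{gather*}
Then, for every $b\in[0,T)$,
\begin{equation}\label{estimate}
E(b)+c\int_0^b\dot X(t)^2\,dt\leq\max\big\{E(0),\,E(0)^{\exp(-Kb)}\big\}\,\exp\Big(K\int_0^b\mu(t)\,dt\Big).
\end{equation}
The constants $c,K>0$ depend only on $\delta$, $A$, $\eta$, $G$, $\Lambda$ and the $L^\infty$ norms of $u$ and $\bar u$.
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The function $X$ is Lipschitz and $X(0)=0$. With $\gamma=e^{KT}$ and $\rho=2$, the maximum in \eqref{estimate} is at most $E(0)^{1/\gamma}+E(0)^\rho$. Hence \eqref{estimate} contains both conclusions of \cite[Theorem 1.2]{KV}:
\begin{align*}
E(b)&\leq\big[E(0)^{1/\gamma}+E(0)^\rho\big]\,e^{Kb+K\int_0^b\|\partial_x\bar u\|_{L^2}^2\,dt},\\
\int_0^T\dot X^2\,dt&\leq c^{-1}e^{K\int_0^T\mu\,dt}\,\big[E(0)^{1/\gamma}+E(0)^\rho\big].
\end{align*}
\item If $u^0=\bar u^0$, then $X\equiv0$ and $E\equiv0$, so $u=\bar u$.
\item The restriction \eqref{restriction} can be removed; see Proposition \ref{removal}. For Burgers--Hilbert, this allows any $\eta\in C^3$ with $\eta''>0$ in place of $u^2/2$.
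\end{itemize}
\end{remark}

We keep the strategy of \cite{KV}: translate all of $\bar u$ so that its shock follows a generalized characteristic of $u$, and pay for the translation with the entropy dissipated at the shock. We replace the two arguments which carry this strategy out.

The first is the estimate of the dissipation. In \cite[Section 3]{KV}, the dissipation is compared with $|u_+-\bar u_+|^2+|u_--\bar u_-|^2$. For this, the quadruples of states are divided into three regions. Two are treated by compactness, and the third by going through five configurations. A further lemma, on the regularity of the Rankine--Hugoniot speed, converts the result into a bound on $\dot X^2$. (Contreras Hip and Lamy \cite{CHL} estimate the same dissipation for $\eta=u^2/2$, allowing non-entropic jumps.)

We bound $\dot X^2$ directly, which is all that the theorem requires. By a formula of Serre and Vasseur \cite{SV}, the dissipation is the amount by which the integral of a certain Lipschitz function over an interval falls short of its maximum over all intervals. Our observation is that, when the interval slides, this integral changes at a rate which is exactly $\dot X$ times the jump of $\bar u$, up to sign. So \emph{the sign of the dissipation already implies the quadratic bound}. The last implication is the elementary one by which a nonnegative function with Lipschitz derivative controls the square of that derivative, often called Glaeser's inequality \cite{Glaeser}.

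The second is the treatment of the logarithm in \eqref{regularity}. In \cite[Section 4]{KV}, it is cut off at a scale fixed in time, which gives an estimate only on short intervals. These are joined by an induction that relies on approximate one-sided limits in time, and the shift is bounded afterwards by a bootstrap. We cut off at the current scale $E(t)$ and apply Osgood's argument \cite{Osgood} once. This is the device familiar from Yudovich's uniqueness theorem \cite{Yudovich}, and Osgood's lemma is also used in \cite{DeNitti}.

\vspace{.07in}

The paper is organized as follows. Section \ref{technical} records the standard jump relations and relative entropy computation. Section \ref{structural} contains the sliding argument, and Section \ref{proof} proves Theorem \ref{main}. No result of \cite{KV} is used.

\section{Technical Lemmas}\label{technical}

We work under the hypotheses of Theorem \ref{main}, and we assume $E(0)<\infty$, since otherwise \eqref{estimate} is trivial. Let $B$ be a bound for $|u|$ and $|\bar u|$, and let $C$ denote constants with the dependence allowed in the theorem.

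We view $u$ from the curve $h$ by setting $v(y,t)\coloneqq u(y+h(t),t)$. Then $E(t)=\int\eta(v|\bar v)\,dy$, and $u_\pm$ are the traces of $v$ at $y=0$. The fluxes in this frame are
\begin{equation}\label{fluxes}
\begin{gathered}
f(z)\coloneqq A(z)-\sigma z,\qquad Q(z)\coloneqq q(z)-\sigma\eta(z),\\
Q(a;b)\coloneqq Q(a)-Q(b)-\eta'(b)\big(f(a)-f(b)\big),
\end{gathered}
\end{equation}
with $\sigma=\dot h(t)$. Since $Q'=\eta'f'$, differentiating in $b$ shows that
\begin{equation}\label{Qformula}
Q(a;b)=\int_b^a\eta''(z)\big(f(a)-f(z)\big)\,dz.
\end{equation}
The change of variables preserves Lipschitz test functions, and $G$ commutes with translations. Therefore
\begin{equation}\label{veq}
\partial_tv+\partial_yf(v)=G(v),\qquad\partial_t\eta(v)+\partial_yQ(v)\leq\eta'(v)G(v).
\end{equation}
In the same way, $\partial_t\bar v+\partial_y(A(\bar v)-\dot s\bar v)=G(\bar v)$. As $\dot X=\dot s-\dot h$, this gives
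\begin{equation}\label{vbareq}
\partial_t\bar v+\partial_yf(\bar v)=S\coloneqq G(\bar v)+\dot X\,\partial_y\bar v\qquad\text{for }y\neq0.
\end{equation}
By \eqref{regularity} and \eqref{vbareq}, $\partial_t\bar v\in L^\infty(0,T;L^2(\R))$. Thus $\bar v$ is continuous in time with values in $L^2(\R)$, and it is of class $H^1$ in $(y,t)$ on each side of $y=0$. Also, $\bar v(\pm y,t)\to\bar u_\pm(t)$ uniformly in $t$ as $y\to0^+$.

\begin{lemma}[Jump relations]\label{jump}
For almost every $t$, the speed $\sigma=\dot h(t)$ satisfies
\begin{equation}\label{admissible}
\sigma\text{ lies between }A'(u_+)\text{ and }A'(u_-),\qquad f(u_+)=f(u_-),\qquad Q(u_+)\leq Q(u_-),
\end{equation}
and
\begin{equation}\label{defect}
f(\bar u_-)-f(\bar u_+)=\dot X\,(\bar u_--\bar u_+).
\end{equation}
\end{lemma}

\begin{proof}
The essential suprema in Definition \ref{traces} decrease with $n$, so they tend to zero for almost every $t$. Letting $r\to0$ in \eqref{characteristic} gives the first assertion.

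Next, test \eqref{veq} with $\psi(t)\max\{1-|y|/\epsilon,0\}$, where $0\leq\psi\in C_c^\infty(0,T)$. As $\epsilon\to0$, only the flux terms survive, and by the strong trace property they give the rest of \eqref{admissible}. The same test function in the equation for $\bar v$ gives $A(\bar u_-)-A(\bar u_+)=\dot s(\bar u_--\bar u_+)$, which is \eqref{defect}.
\end{proof}

The next lemma is the computation of Dafermos and DiPerna, with the translation counted as part of the source $S$ (compare \cite[Lemma 2.2]{KV}).

\begin{lemma}[Relative entropy balance]\label{balance}
For almost every $b\in(0,T)$,
\[
E(b)\leq E(0)+\int_0^b\Big(D(t)+\int_\R R(y,t)\,dy\Big)\,dt,
\]
where $D\coloneqq Q(u_+;\bar u_+)-Q(u_-;\bar u_-)$ and
\begin{equation}\label{Rdef}
\begin{aligned}
R\coloneqq{}&\big(\eta'(v)-\eta'(\bar v)\big)\big(G(v)-G(\bar v)\big)+\eta'(v|\bar v)\,G(\bar v)\\
&-\dot X\,\eta''(\bar v)\,\partial_y\bar v\,(v-\bar v)-\eta''(\bar v)\,\partial_y\bar v\,A(v|\bar v).
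\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\geq0$ be Lipschitz, with compact support in $(\R\setminus\{0\})\times[0,T)$. The three relations below hold against such $\varphi$, initial data included. By \eqref{vbareq} and the chain rule,
\[
\partial_t\eta(\bar v)+\partial_yQ(\bar v)=\eta'(\bar v)S.
\]
The function $\varphi\,\eta'(\bar v)$ is in $H^1$, so by density we may use it to test the difference of the equations for $v$ and $\bar v$. Since $\partial_t\bar v=S-f'(\bar v)\partial_y\bar v$ and $f(v|\bar v)=A(v|\bar v)$, we get
\begin{multline*}
\partial_t\big[\eta'(\bar v)(v-\bar v)\big]+\partial_y\big[\eta'(\bar v)(f(v)-f(\bar v))\big]\\
=\eta'(\bar v)\big(G(v)-S\big)+\eta''(\bar v)\big[S(v-\bar v)+\partial_y\bar v\,A(v|\bar v)\big].
\end{multline*}
Subtracting these two identities from the inequality in \eqref{veq} leaves
\[
\partial_t\eta(v|\bar v)+\partial_yQ(v;\bar v)\leq\big(\eta'(v)-\eta'(\bar v)\big)G(v)-\eta''(\bar v)\big[S(v-\bar v)+\partial_y\bar v\,A(v|\bar v)\big]=R.
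\]

Each of $\eta(v|\bar v)$, $Q(v;\bar v)$ and $R$ is bounded by $|v-\bar v|$ times a function in $L^2(\R\times(0,T))$, so each is integrable. Take $\varphi=\psi(t)\chi_\epsilon(y)$, where $\psi\geq0$ is Lipschitz with compact support in $[0,T)$. The cutoff $\chi_\epsilon$ is $1$ for $2\epsilon\leq|y|\leq1/\epsilon$, is $0$ for $|y|\leq\epsilon$ and for $|y|\geq2/\epsilon$, and is linear in between. As $\epsilon\to0$, the flux at infinity vanishes and the strong traces give
\[
\psi(0)E(0)+\int_0^T\Big[\psi'E+\psi\Big(D+\int_\R R\,dy\Big)\Big]\,dt\geq0.
\]
Finally, let $\psi$ decrease linearly from $1$ to $0$ on $[b,b+\epsilon]$, where $b$ is a Lebesgue point of $E$, and let $\epsilon\to0$.
\end{proof}

\section{Structural lemma on the dissipation at the shock}\label{structural}

The following lemma involves only five real numbers. Set
\[
L\coloneqq\frac{A'(B)-A'(-B)}{\min_{[-B,B]}\eta''}>0.
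\]

\begin{lemma}[Sliding lemma]\label{sliding}
Let $u_\pm,\bar u_\pm\in[-B,B]$ with $\bar u_+\leq\bar u_-$. Let $\sigma\in\R$, define $f$ and $Q$ by \eqref{fluxes}, and assume \eqref{admissible}. Then
\[
D=Q(u_+;\bar u_+)-Q(u_-;\bar u_-)\leq-\frac{\big(f(\bar u_-)-f(\bar u_+)\big)^2}{4L}.
\]
\end{lemma}

\begin{proof}
We use the variable $p=\eta'(z)$, and write $p_\pm=\eta'(u_\pm)$ and $\bar p_\pm=\eta'(\bar u_\pm)$. Define $\Gamma$ by
\[
\Gamma(\eta'(z))\coloneqq f(u_+)-f(z)=f(u_-)-f(z)\qquad\text{for }|z|\leq B,
\]
and extend it continuously to $\R$ by constants. Since $|f'|\leq A'(B)-A'(-B)$ on $[-B,B]$, the function $\Gamma$ is $L$-Lipschitz. The convex function $f$ takes the same value at $u_+$ and $u_-$, and if these points coincide then $f'$ vanishes there. Hence $\Gamma\geq0$ between $p_+$ and $p_-$, and $\Gamma\leq0$ elsewhere.

By \eqref{Qformula}, $Q(u_\pm;k)=\int_{\eta'(k)}^{p_\pm}\Gamma\,dp$ for $|k|\leq B$. Therefore
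\begin{equation}\label{SVformula}
\int_{p_+}^{p_-}\Gamma\,dp=Q(u_-)-Q(u_+)\geq0,\qquad D=\int_{\bar p_+}^{\bar p_-}\Gamma\,dp-\int_{p_+}^{p_-}\Gamma\,dp.
\end{equation}
(This is the formula of \cite{SV}.) The first relation and the sign of $\Gamma$ show that $\int_{p_+}^{p_-}\Gamma\,dp=\int_\R\max\{\Gamma,0\}\,dp$. No interval carries a larger integral than this.

Now slide the interval $[\bar p_+,\bar p_-]$. Put $d\coloneqq\Gamma(\bar p_-)-\Gamma(\bar p_+)=f(\bar u_+)-f(\bar u_-)$. For every $\tau\in\R$,
\[
-D\geq\int_{\bar p_++\tau}^{\bar p_-+\tau}\Gamma\,dp-\int_{\bar p_+}^{\bar p_-}\Gamma\,dp=\int_0^\tau\big[\Gamma(\bar p_-+r)-\Gamma(\bar p_++r)\big]\,dr\geq\tau d-L\tau^2,
\]
because the last integrand is within $2L|r|$ of $d$. Choose $\tau=d/(2L)$.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{main})}\label{proof}

\step{1}\emph{The shock.}
By Lemmas \ref{jump} and \ref{sliding}, for almost every $t$,
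\begin{equation}\label{shock}
D\leq-\frac{(\bar u_--\bar u_+)^2}{4L}\dot X^2\leq-2c\,\dot X^2,\qquad c\coloneqq\frac{\delta^2}{8L}.
\end{equation}

\step{2}\emph{The remainder.}
Fix $t$ with $0<E=E(t)<\infty$; if $E=0$, then $R=0$. By Taylor's theorem,
\begin{equation}\label{taylor}
|v-\bar v|^2+|A(v|\bar v)|+|\eta'(v|\bar v)|\leq C\eta(v|\bar v),\qquad\eta(v|\bar v)\leq C.
\end{equation}
We estimate the integrals in $y$ of the four terms of \eqref{Rdef}.

The first is at most $CE$, because $G$ is Lipschitz on $L^2$. The second is at most $CE$ by \eqref{restriction}: either $\eta'(v|\bar v)=0$, or $|G(\bar v)|\leq C$. The third is at most
\[
C|\dot X|\,\|\partial_y\bar v\|_{L^2}\sqrt E\leq c\,\dot X^2+C\mu E.
\]
For the fourth, use \eqref{regularity} and $\ln_+\frac1{|y|}\leq\ln_+\frac1E+\ln_+\frac E{|y|}$. Since $\int_\R\ln_+\frac E{|y|}\,dy=2E$, it is at most
\[
C\Big(1+\ln_+\frac1E\Big)E+C\int_\R\ln_+\frac E{|y|}\,dy\leq C\Big(1+\ln_+\frac1E\Big)E.
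\]
Inserting these bounds and \eqref{shock} into Lemma \ref{balance}, we find $K>0$ such that for almost every $b$,
\begin{equation}\label{osgood}
E(b)+c\int_0^b\dot X^2\,dt\leq E(0)+K\int_0^b\Big(\mu+\ln_+\frac1E\Big)E\,dt.
\end{equation}

\step{3}\emph{Integration in time.}
Let $\epsilon>0$, and let $F(b)$ be $\epsilon$ plus the right-hand side of \eqref{osgood}. Since $\mu\geq1$, the map $r\mapsto(\mu+\ln_+\frac1r)r$ is increasing. So $F'\leq K(\mu+\ln_+\frac1F)F$ almost everywhere. The function $Z(b)\coloneqq\ln F(b)-K\int_0^b\mu\,dt$ is at most $\ln F(b)$, and therefore
\[
Z'\leq K\ln_+\frac1F\leq K\max\{-Z,0\}.
\]
Comparing with the solution of $\zeta'=K\max\{-\zeta,0\}$, $\zeta(0)=Z(0)$, we get
\[
Z(b)\leq\max\{Z(0),e^{-Kb}Z(0)\}.
\]
Exponentiating and letting $\epsilon\to0$ gives \eqref{estimate} for almost every $b$.

To reach every $b$, it suffices to note that $E$ is lower semicontinuous, as the other terms in \eqref{estimate} are continuous in $b$. Indeed, let $t_n\to b$, and write $v_n,\bar v_n$ and $v,\bar v$ for the functions at times $t_n$ and $b$. Then $v_n\to v$ weak* and $\bar v_n\to\bar v$ in $L^2$. By convexity,
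\[
\eta(v_n|\bar v_n)\geq\eta(v|\bar v_n)+\big(\eta'(v)-\eta'(\bar v_n)\big)(v_n-v).
\]
Hence $\liminf E(t_n)\geq\int_I\eta(v|\bar v)\,dy$ for each bounded interval $I$. This completes the proof of Theorem \ref{main}.\qed

\subsection{Removing the restriction on the entropy and the source}

This subsection is an addition to the theorem of \cite{KV}, and is not needed above. The point is that translation invariance forces $G(\bar v)$ to be no worse than a logarithm. We exploit this by the usual splitting for borderline Sobolev embeddings, as in \cite{BG}.

\begin{proposition}\label{removal}
Theorem \ref{main} holds without \eqref{restriction}, if $K$ may also depend on the norms of $\bar v$ and $\partial_y\bar v$ in $L^\infty(0,T;L^2(\R))$.
\end{proposition}

\begin{proof}
We used \eqref{restriction} only for the second term of \eqref{Rdef}. Fix $t$ as in Step 2, and put $g=G(\bar v)$. By \eqref{taylor}, it is enough to show that
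\begin{equation}\label{goal}
\int_\R|g|\,\eta(v|\bar v)\,dy\leq C\Big(1+\ln_+\frac1E\Big)E.
\end{equation}
For $0<r\leq1$, treating the interval $(-r,0)$ separately gives
\[
\|\bar v(\cdot+r)-\bar v\|_{L^2}\leq2B\sqrt r+r\|\partial_y\bar v\|_{L^2}\leq C\sqrt r.
\]
Since $G$ is Lipschitz and commutes with translations, also $\|g(\cdot+r)-g\|_{L^2}\leq C\sqrt r$. So the averages $g_r(y)\coloneqq\frac1r\int_0^rg(y+z)\,dz$ satisfy $\|g-g_r\|_{L^2}\leq C\sqrt r$ and, by Cauchy--Schwarz,
\[
|g_{2r}(y)-g_r(y)|\leq\frac1{2r}\int_0^r|g(y+z+r)-g(y+z)|\,dz\leq C.
\]
For $\frac12<r\leq1$ we have $|g_r|\leq\sqrt2\,\|g\|_{L^2}\leq C$. Doubling $r$ until it lies in this range gives $|g_r|\leq C(1+\ln\frac1r)$. By \eqref{taylor}, $\|\eta(v|\bar v)\|_{L^2}\leq C\sqrt E$. Writing $g=g_r+(g-g_r)$, we bound the left-hand side of \eqref{goal} by
\[
C\Big(1+\ln\frac1r\Big)E+C\sqrt{rE}.
\]
Take $r=\min\{1,E\}$.
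\end{proof}

\section{Appendix}

\subsection{Existence of generalized characteristics}
We recall the standard construction. Given $x_0\in\R$, let $h_n$ solve
\[
\dot h_n(t)=\frac n2\int_{-1/n}^{1/n}A'\big(u(h_n(t)+y,t)\big)\,dy,\qquad h_n(0)=x_0.
\]
The right-hand side is bounded uniformly in $n$, measurable in $t$ and Lipschitz in $h_n$, so a solution exists on $[0,T)$. Along a subsequence, $h_n\to h$ uniformly and $\dot h_n\to\dot h$ weak* in $L^\infty$. Fix $r>0$. Once $\|h_n-h\|_{L^\infty}+1/n<r$, the number $\dot h_n(t)$ lies between the two bounds in \eqref{characteristic} for almost every $t$. These bounds do not depend on $n$, so they hold for the weak* limit $\dot h$. Taking $r=1,\frac12,\frac13,\dots$ proves \eqref{characteristic}.

\end{document}
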